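\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thh}{Theorem}[section]
\newtheorem{lem}[thh]{Lemma}
\newtheorem{cor}[thh]{Corollary}
\newtheorem{prop}[thh]{Proposition}

\newcommand{\KB}{\overline{K}}
\newcommand{\FB}{\overline{F}}

\title{On automorphisms with $n-1$ independent \\ rational invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be an automorphism of an irreducible affine variety $X$ over an algebraically closed
field of characteristic zero, and suppose that its rational invariants have transcendence degree
$\dim X-1$. A theorem of Bonnet asserts that $\Phi$ comes from an action of a one-dimensional
linear algebraic group, provided the normalization of $X$ has only constant units. We show that
this statement is false, already for $(x,y,z)\mapsto(x,z,xz-y)$ on affine three-space. We then
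give a short proof of a corrected theorem, which determines exactly when the conclusion holds and
needs no hypothesis on units. As an application, we obtain the original statement for factorial
surfaces, and in particular for the plane.
\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero and $X$ is an irreducible
affine $k$-variety of dimension $n$. We write $R$ for its coordinate ring, $F$ for its function
field, and $R^\nu$ for the integral closure of $R$ in $F$. An automorphism $\Phi$ of $X$ acts on
$F$ by $\Phi^*(f)=f\circ\Phi$. Its fixed field is written $F^\Phi$, and we put:
$$
n(\Phi)=\operatorname{trdeg}_k F^\Phi .
$$
Thus $n(\Phi)=n$ exactly when $\Phi$ has finite order. The main theorem of Bonnet
\cite[Theorem 1.1]{Bo} states that, if $n(\Phi)=n-1$ and $(R^\nu)^*=k^*$, then $\Phi$ has the
following property:
\begin{itemize}
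\item[(A)] {\em There are an abelian linear algebraic group $G$ of dimension $1$, an algebraic
action $\varphi$ of $G$ on $X$ and an element $g\in G$ of infinite order such that
$\Phi=\varphi_g$.}
\end{itemize}
{\em This statement is false, so no proof of it at full strength can be given.} Consider the
automorphism of $k^3$ defined by:
$$
\Theta(x,y,z)=(x,\;z,\;xz-y).
$$
It fixes the algebraically independent polynomials $x$ and $Q=y^2-xyz+z^2$. The polynomials
$y_j=y\circ\Theta^j$ satisfy $y_{j+1}=xy_j-y_{j-1}$, so that $\deg y_j=j$ for all $j\geq1$. Hence
$\Theta$ has infinite order and $n(\Theta)=2$. The units of $k[x,y,z]$ are constant. But (A) fails,
because the translates of a regular function under an algebraic group span a finite-dimensional
space.

Our main result says that the recurrence seen in this example is the only obstruction.

\begin{thh}\label{main}
Let $\Phi$ be an automorphism of $X$ with $n(\Phi)=n-1$. Then $\Phi$ satisfies exactly one of
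{\rm (A)} and the following property:
\begin{itemize}
\item[{\rm (B)}] There are an integer $m>0$, a nonzero $f\in R$ and a nonconstant $\tau\in R^\nu$
such that:
$$
\tau\circ\Phi^m=\tau \quad\mbox{and}\quad f\circ\Phi^m+f\circ\Phi^{-m}=\tau f .
$$
\end{itemize}
\end{thh}

In case (B), the morphism $(\tau,f,f\circ\Phi^m)$ from the normalization of $X$ to $k^3$
intertwines $\Phi^m$ with $\Theta$. The theorem makes no assumption on units. For instance, the
automorphism $(x,xy)$ of $k^*\times k$, which motivates that assumption in \cite{Bo}, satisfies (B)
with $f=y$ and $\tau=x+1/x$. We draw two consequences, one positive and one negative.

\begin{cor}\label{positive}
Let $\Phi$ be an automorphism of $X$ with $n(\Phi)=n-1$. Then {\rm (A)} holds in each of the
following cases:
\begin{itemize}
\item[{\rm (i)}] every $\Phi$-invariant element of $R^\nu$ is constant,
\item[{\rm (ii)}] $n=2$, the ring $R$ is factorial and $R^*=k^*$.
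\end{itemize}
\end{cor}

\begin{cor}\label{negative}
For every $n\geq2$, there are a smooth irreducible affine variety of dimension $n$ with only
constant units, and an automorphism $\Phi$ of it with $n(\Phi)=n-1$, for which {\rm (A)} fails.
For $n\geq3$, the variety can be taken to be $k^n$.
\end{cor}

So Bonnet's statement holds for $k^n$ if and only if $n\leq2$. The applications in \cite{Bo} use
only the case of the plane, which Corollary \ref{positive} supplies. The faulty step of \cite{Bo}
is located in Section \ref{examples}.

The proof of Theorem \ref{main} rests on a single number. An iterate of $\Phi$ fixes a point at
infinity of the generic fibre, with some multiplier $a$ there. By counting zeros and poles, we show
that every regular function is killed by a polynomial in this iterate whose roots are powers of $a$.
Then $a\in k$ gives (A), and $a\notin k$ gives (B). This replaces several ingredients of \cite{Bo}:
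the classification of curves with infinitely many automorphisms, the normal forms, the construction
of the actions from a derivation or a grading, and the lemmas leading back from an iterate to $\Phi$.

Several ideas come from earlier work. The passage to the generic fibre, the remark that Galois
conjugation can only fix or invert an eigenvalue, and the operators used in Subsection \ref{caseB}
are taken from \cite{Bo}. The map $\Theta$ is classical: it preserves the Markov surfaces
$x^2+Q=c$, which are well known to carry automorphisms with linear degree growth (see for instance
\cite{CJ}). Cantat, Regeta and Xie \cite[\S3.1]{CRX} point out that matrices over the base of a
fibration usually give automorphisms whose iterates have unbounded degree, and they linearize groups
of bounded degree on the generic fibre. The closest analogue of Theorem \ref{main} that we know is due
to Cerveau and D\'eserti \cite[\S3]{CD}: a plane birational map given by a matrix in
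$PGL_2(\mathbb{C}(y))$ has iterates of bounded degree if and only if $\operatorname{tr}^2/\det$ is
constant. None of these results is used below. We know of no earlier record of the error in \cite{Bo}.

\section{Reduction to a projective curve $C$}\label{curve}

From here to the end of Section \ref{proofpositive}, $\Phi$ is an automorphism of $X$ with
$n(\Phi)=n-1$. In particular, it has infinite order.

Let $K$ be the algebraic closure of $F^\Phi$ in $F$. It is a finite extension of $F^\Phi$ stable
under $\Phi^*$, so some iterate $\Phi^m$, with $m>0$, fixes it pointwise. Let $\KB$ be an algebraic
closure of $K$. As $K$ has characteristic zero and is algebraically closed in $F$, the ring:
$$
\FB=F\otimes_K\KB
$$
is a field. It is the function field of a smooth projective curve $C$ over $\KB$. We write $\sigma$
for the $\KB$-automorphism $(\Phi^m)^*\otimes1$ of $\FB$, and $A$ for the $\KB$-subalgebra of $\FB$
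generated by $R$. Note that $\sigma(A)=A$.

Let $S$ be the set of points of $C$ at which some element of $R$ has a pole. It is finite because
$R$ is finitely generated, and nonempty because $R\not\subset\KB$. Since $\sigma(R)=R$, the
automorphism of $C$ defined by $\sigma$ permutes $S$. After replacing $m$ by a multiple, we may
assume that it fixes a point $p\in S$. Let $v$ be the order of vanishing at $p$, let $u$ be a local
parameter at $p$, and define the {\em multiplier}:
$$
a=\frac{\sigma(u)}{u}(p)\in\KB^* .
$$
Replacing $m$ by $jm$ replaces $a$ by $a^j$. So we may also assume that {\em either $a=1$ or $a$ is
not a root of unity}.

\begin{lem}\label{key}
For every $f\in A$, there are integers $r\leq s$ such that:
$$
(\sigma-a^r)(\sigma-a^{r+1})\cdots(\sigma-a^s)f=0 .
$$
\end{lem}

\begin{proof}
Let $d$ be the cardinality of $S$. For $N\geq0$, let $L_N$ be the space of functions in $\FB$ with
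no poles outside $S$ and with poles of order at most $N$ on $S$. It is a $\sigma$-stable
$\KB$-vector space, and we choose $N$ so that it contains $f$.

If $h\in\FB$ and $v(h)\geq i$, then $h=cu^i+h'$ with $c\in\KB$ and $v(h')>i$. By definition of $a$,
this gives $v((\sigma-a^i)h)\geq i+1$. Starting from $v(f)\geq-N$ and applying this for
$i=-N,\dots,Nd$ in turn, we find that:
$$
h=\prod_{i=-N}^{Nd}(\sigma-a^i)\,f
$$
satisfies $v(h)>Nd$. But $h\in L_N$. A nonzero element of $L_N$ has at most $Nd$ poles, hence at
most $Nd$ zeros, counted with multiplicity. Therefore $h=0$.
\end{proof}

\section{Eigenvalues of the automorphism $\sigma$}\label{eigen}

In this section we assume that $a\notin k$. Then the powers of $a$ are pairwise distinct, and the
only one lying in $k$ is $1$. By Lemma \ref{key}, $A$ is the direct sum of the eigenspaces of
$\sigma$:
$$
A=\bigoplus_{\lambda\in\Lambda}A_\lambda ,
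$$
and the set $\Lambda$ of eigenvalues consists of powers of $a$. We have $\Lambda\neq\{1\}$, since
$\Phi$ has infinite order. The group $\Gamma=\operatorname{Gal}(\KB/K)$ acts on $\FB$ through the
second factor.

\begin{lem}\label{trace}
Let $\lambda\in\Lambda$. Then $\lambda$ and $\lambda^{-1}$ are integral over $R$, and
$\gamma(\lambda)=\lambda^{\pm1}$ for every $\gamma\in\Gamma$. Consequently, the element
$\tau_\lambda=\lambda+\lambda^{-1}$ lies in $K\cap R^\nu$.
\end{lem}

\begin{proof}
Take a nonzero $h\in A_\lambda$, and write it as a finite sum $h=\sum_jc_jf_j$ with $c_j\in\KB$ and
$f_j\in R$. For every $i\in\mathbb{Z}$, we have:
$$
\lambda^ih=\sum_jc_j\,\sigma^i(f_j)\in\sum_jc_jR .
$$
So multiplication by $h$ embeds $R[\lambda,\lambda^{-1}]$ in a finitely generated $R$-module. As $R$
is noetherian, $\lambda$ and $\lambda^{-1}$ are integral over $R$.

Every $\gamma\in\Gamma$ preserves $A$ and commutes with $\sigma$, so
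$\gamma(A_\lambda)=A_{\gamma(\lambda)}$. Thus $\gamma$ permutes $\Lambda$, and induces an automorphism
of the multiplicative group generated by $\Lambda$. This group is infinite cyclic, being a nontrivial
subgroup of $a^{\mathbb{Z}}$. Hence $\gamma$ acts on it as the identity or as the inversion. It follows
that $\tau_\lambda$ is fixed by $\Gamma$. So it lies in $K\subset F$, and it is integral over $R$.
\end{proof}

\section{Proof of the main theorem}

We first check that (A) and (B) exclude each other. We then prove (A) when $a\in k$, and (B) when
$a\notin k$.

\begin{lem}\label{exclusive}
An automorphism of $X$ satisfying {\rm (B)} is not of the form $\varphi_g$ for any algebraic action
$\varphi$ of any linear algebraic group.
\end{lem}

\begin{proof}
Let $m,f,\tau$ be as in (B) for an automorphism $\Psi=\varphi_g$, and put $\rho=(\Psi^m)^*$. The
translates of $f$ under the group span a finite-dimensional $k$-vector space, so $P(\rho)f=0$ for some
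nonzero $P\in k[T]$. The operator $\rho$ is $k(\tau)$-linear on $F$, and (B) gives
$(\rho^2-\tau\rho+1)f=0$. Now $P$ splits over $k$, whereas $T^2-\tau T+1$ has no root in $k$ because
$\tau\notin k$. These two polynomials are therefore coprime in $k(\tau)[T]$. B\'ezout's identity gives
$f=0$, a contradiction.
\end{proof}

\subsection{The case $a\in k$}

By Lemma \ref{key}, every element of $R$ is killed by a nonzero polynomial in $\Phi^*$ with
coefficients in $k$. So $R$ is generated as an algebra by a finite-dimensional $k$-subspace $V$ with
$\Phi^*(V)=V$. Evaluation embeds $X$ as a closed subvariety of the dual space $V^\vee$, and $\Phi$
becomes the restriction of the transpose $g\in GL(V^\vee)$ of $\Phi^*|_V$.

Let $G$ be the Zariski closure in $GL(V^\vee)$ of the group generated by $g$. It is an abelian linear
algebraic group. It acts on $X$, because the stabilizer of $X$ is a closed subgroup containing $g$.
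Since $\Phi$ has infinite order, so does $g$, and $\dim G\geq1$.

For the opposite inequality, apply Lemma \ref{key} to a basis of $V$. If $a=1$, then $g^m$ is
unipotent, and lies in the image of the homomorphism $t\mapsto\exp(t\log g^m)$ from $G_a$. If $a$ is
not a root of unity, then $g^m=\operatorname{diag}(a^{i_1},\dots,a^{i_l})$ in a suitable basis, and
$g^m$ lies in the image of the homomorphism $t\mapsto\operatorname{diag}(t^{i_1},\dots,t^{i_l})$ from
$G_m$. In both cases, $g^m$ belongs to a closed subgroup $H$ of dimension at most $1$. Then $G$ is
contained in the closed set $H\cup gH\cup\dots\cup g^{m-1}H$. So $\dim G=1$, and (A) holds.

\subsection{The case $a\notin k$}\label{caseB}

Consider the conductor $I=\{f\in R\mid fR^\nu\subset R\}$, which is just $R$ when $X$ is normal. It is
a nonzero ideal of $R^\nu$, and $\sigma(I)=I$. Every element of $F$ is a quotient of two elements of
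$I$, so $\sigma$ is not the identity on $I$. Choose $h\in I$ such that $f_0=\sigma(h)-h$ is nonzero.
By Section \ref{eigen}, $f_0$ is a sum of eigenvectors whose eigenvalues $\lambda_1,\dots,\lambda_l$
are different from $1$. Set:
$$
f_j=(\sigma+\sigma^{-1}-\tau_{\lambda_j})f_{j-1}\qquad(1\leq j\leq l).
$$
By Lemma \ref{trace}, all the $f_j$ belong to $I\subset R$. The $j$-th operator preserves every
eigenspace and kills $A_{\lambda_j}$, so $f_l=0$. Let $j$ be the first index with $f_j=0$, and take
$f=f_{j-1}$ and $\tau=\tau_{\lambda_j}$. Then $f\neq0$ and $\sigma(f)+\sigma^{-1}(f)=\tau f$. The
element $\tau$ of $R^\nu$ is fixed by $\Phi^m$ because it lies in $K$, and it is nonconstant because
$\lambda_j\notin k$. So (B) holds, and Theorem \ref{main} is proved. \qed

\section{Proof of Corollary \ref{positive}}\label{proofpositive}

Suppose that (B) holds. The coefficients of $\prod_{i=0}^{m-1}(T-\tau\circ\Phi^i)$ are
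$\Phi$-invariant elements of $R^\nu$. They cannot all be constant, since $\tau\notin k$. This proves
case (i).

For case (ii), we first describe what is left of (B) under Bonnet's hypothesis on units. This
proposition holds in any dimension.

\begin{prop}\label{twisted}
Assume that $(R^\nu)^*=k^*$ and that {\rm (A)} fails. Then $A=\KB[t,1/t]$ for some $t$, and $S$
consists of two points, which are exchanged by an element of $\Gamma$.
\end{prop}

\begin{proof}
As (A) fails, we have $a\notin k$. Let $\lambda\in\Lambda-\{1\}$. If $\lambda$ were in $K$, it would
be a nonconstant unit of $R^\nu$ by Lemma \ref{trace}. So some element of $\Gamma$ sends $\lambda$ to
$\lambda^{-1}$, and $\lambda^{-1}\in\Lambda$. Since $A$ is a domain, $\Lambda$ is also closed under
products. Hence $\Lambda$ is an infinite cyclic group. Let $b$ be a generator, and choose
$\gamma\in\Gamma$ with $\gamma(b)=b^{-1}$.

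For $h\neq0$ in $\FB$, the function $\sigma(h)/h$ takes the value $a^{v(h)}$ at $p$. So all nonzero
elements of a given eigenspace have the same order at $p$. Each eigenspace is therefore a line, since
two independent elements would have a nonzero linear combination of higher order. Take a nonzero
$t\in A_b$. Then $t\gamma(t)$ is a nonzero element $c$ of $A_1=\KB$. Thus $t$ is invertible in $A$,
$A_{b^i}=\KB t^i$ for all $i\in\mathbb{Z}$, and $A=\KB[t,1/t]$. The set $S$ consists of the zero and
the pole of $t$, and these are exchanged by $\gamma$ because $\gamma(t)=c/t$.
\end{proof}

In the language of affine surfaces, the generic fibre is a twisted form of the punctured line (see
\cite{Mi}). We rule this out by a parity argument of a kind familiar from that theory.

Assume that we are in case (ii) and that (A) fails. Then $R=R^\nu$, and Lemma \ref{trace} provides a
nonconstant $\tau\in K\cap R$. As $n=2$, the field $K$ is algebraic over $k(\tau)$. Let $B$ be the
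localization of $R$ at $k[\tau]-\{0\}$. It is factorial of dimension $1$. Being integrally closed in
$F$, it contains $K$, and so $A=B\otimes_K\KB$.

By Proposition \ref{twisted}, the smooth projective $K$-curve with function field $F$ has genus zero,
so it is a conic. Tsen's theorem (see \cite[\S6.2]{GS}) implies that a conic over a function field in
one variable over an algebraically closed field has a rational point. We thus get a point $q\in C$
defined over $K$. It is fixed by $\Gamma$, so $q\notin S$. Evaluation at $q$ maps $B$ onto $K$, and its
kernel is generated by one element $h$, because $B$ is factorial of dimension $1$. Then $A/hA=\KB$.
So, outside $S$, the divisor of $h$ is the point $q$ with multiplicity one. Since $h\in F$ is fixed by
$\Gamma$, it has the same order $e$ at the two points of $S$. Its divisor has degree $1+2e\neq0$, which
is impossible. \qed

\section{Proof of Corollary \ref{negative}}\label{examples}

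The inverse of $\Theta$ is $(x,y,z)\mapsto(x,xy-z,y)$. We therefore have:
\begin{equation}\label{rec}
x\circ\Theta=x,\qquad Q\circ\Theta=Q,\qquad y\circ\Theta+y\circ\Theta^{-1}=xy .
\end{equation}
For $n\geq3$, take $\Phi=\Theta\times\mathrm{Id}$ on $k^3\times k^{n-3}$. The functions $x$, $Q$ and
the last $n-3$ coordinates are algebraically independent invariants.

For $n=2$, let $\Phi$ be the restriction of $\Theta$ to the surface $Y$ with equation $Q=1$. It has the
nonconstant invariant $x$. The surface is irreducible, since $Q-1$ has degree one in $x$ with coprime
coefficients. It is smooth, since $y\,\partial_yQ+z\,\partial_zQ=2$ on $Y$. Inverting $yz$ in its
coordinate ring gives $k[y^{\pm1},z^{\pm1}]$, so every unit on $Y$ has the form $cy^iz^j$ with
$c\in k^*$. As $Y$ contains the points $(0,0,1)$ and $(0,1,0)$, we must have $i=j=0$.

In both cases $n(\Phi)\geq n-1$, and (\ref{rec}) shows that (B) holds with $m=1$, $f=y$ and $\tau=x$.
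By Lemma \ref{exclusive}, $\Phi$ comes from no action of a linear algebraic group. In particular, (A)
fails and $\Phi$ has infinite order, so that $n(\Phi)=n-1$. \qed

\medskip
The surface $Y$ also shows where the argument of \cite{Bo} breaks down. The proof of Lemma 3.3 there
uses that, for $a\notin k$, the quantity:
$$
a^i+a^{-i}-a^s-a^{-s}
$$
is nonzero whenever $i\neq s$. However, it vanishes for $i=-s$, and this case does occur. On $Y$, choose
$a$ in the algebraic closure of $k(x)$ with $a+a^{-1}=x$, and put $t=z-a^{-1}y$. Then:
$$
t^{-1}=z-ay,\qquad \Theta^*(t)=at,\qquad y=\frac{t-t^{-1}}{a-a^{-1}} .
$$
So the regular function $y$ involves exactly the two opposite exponents $1$ and $-1$, and $a$ is not a
constant, contrary to the conclusion of that lemma.

\begin{thebibliography}{CRX}

\bibitem[Bo]{Bo} P. Bonnet, {\em On algebraic automorphisms and their rational invariants},
Transform. Groups 12 (2007), 619--630. Statements are cited from the version arXiv:0704.1588.

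\bibitem[CD]{CD} D. Cerveau, J. D\'eserti, {\em Centralisateurs dans le groupe de Jonqui\`eres},
arXiv:1105.6211.

\bibitem[CJ]{CJ} S. Cantat, S. Jang, {\em Orbits of automorphism groups of affine surfaces over
$p$-adic fields}, arXiv:2410.08579.

\bibitem[CRX]{CRX} S. Cantat, A. Regeta, J. Xie, {\em Families of commuting automorphisms, and a
characterization of the affine space}, arXiv:1912.01567.

\bibitem[GS]{GS} P. Gille, T. Szamuely, {\em Central simple algebras and Galois cohomology},
Cambridge University Press, 2006.

\bibitem[Mi]{Mi} M. Miyanishi, {\em Open algebraic surfaces}, CRM Monograph Series 12,
American Mathematical Society, 2001.

\end{thebibliography}

\end{document}
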